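\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{The MultiQueue against Adaptive Clients: A Linear Lower Bound and an Exact Remedy}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
The MultiQueue spreads its elements over $n$ priority queues at random and deletes the better of two randomly chosen minima.
Its expected rank error is known to be $\Oh(n)$ if small elements never arrive late, and Walzer and Williams conjectured that adversarial insertions cannot increase it.

Algorithms that use a priority queue are \emph{adaptive}: what they insert depends on what they have deleted.
We show that a client that sees nothing but the returned elements can force an average rank error of $T/\mathrm{poly}(n)$ over $T$ operations.
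For fixed $n$, this is the worst order of growth possible.

We then change only the deletion rule, so that the output reveals almost nothing about the placement of the elements.
For \emph{every} client, the result is indistinguishable, up to a polynomially small probability, from an ideal queue whose rank errors are independent and have an explicit distribution.
The mean rank error is below $n$ with $\Oh(\log (nT))$ reads per deletion, and $\Oh(n\log (nT))$ with $\Oh(1)$ expected reads.
No element is ever moved.
We show that this trade-off is nearly optimal for rules that hide the placement.

Finally, we treat up to $n$ asynchronous threads that access single queues atomically.
An adversary adaptively chooses both the operations and the schedule, but does not see which queues are accessed.
The expected rank error per operation remains $\Oh(n)$, and all rank errors and delays are $\Oh(n\log(nT))$ with high probability.
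\end{abstract}

\section{Introduction}\label{sec:intro}

When many threads share a priority queue, they all compete for its minimum.
A \emph{relaxed} priority queue avoids this bottleneck by allowing \emph{deleteMin} to return an element that is merely small.
Two quantities measure the damage~\cite{WS25}.
The \emph{rank error} of a deletion is the number of stored elements that are smaller than its result.
The \emph{delay} of an element is the number of deletions that return something larger while the element is stored.

For a randomized data structure, bounds on these quantities depend on how the operations are chosen.
Dijkstra's algorithm inserts the neighbors of the vertex it has just received.
Branch-and-bound inserts the children of a subproblem, and a simulation inserts the consequences of an event.
In each case the input of the data structure depends on its earlier random choices.
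A guarantee that can be used as a black box must therefore hold for \emph{adaptive} clients, and it should hold when their operations overlap in time.

\subparagraph{The MultiQueue.}
The MultiQueue of Rihani, Sanders and Dementiev~\cite{RSD15,WS25} consists of $n$ ordinary priority queues, with $n$ proportional to the number of threads.
A new element goes to a uniformly random queue.
A deletion samples two queues independently and removes the smallest element found in them.
More generally, the \emph{$c$-MultiQueue} with $c>1$ takes $\lfloor c\rfloor$ or $\lceil c\rceil$ independent samples, $c$ on average.

\subparagraph{Existing theory on the MultiQueue.}
Alistarh et al.~\cite{AKLN17} bound the expected rank error by $\Oh(n)$ when no inserted element is smaller than one deleted earlier.
Follow-up work~\cite{ABKLN18} carries this over to asynchronous executions whose schedule is fixed in advance.
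Walzer and Williams~\cite{WW25} determine the exact long-term distribution of the rank error when only deletions occur.
Its mean is $\frac56n-1+\frac1{6n}$ for $c=2$, and they conjecture that an adversary cannot make it worse by inserting elements.

Williams and Sanders~\cite{WS25} list a general analysis as open.
They derive geometric distributions for rank error and delay, and a bound for branch-and-bound, under the \emph{assumption} that the stored elements stay uniformly distributed over the queues.
Likewise, the theory of relaxed schedulers~\cite{ABKN18} postulates exponential tails for both quantities.
Other designs have bounds of their own but rely on a structure common to all threads.
Examples are the skip list of the SprayList~\cite{AKLS15} and the global component of the $k$-LSM~\cite{WGTT15}.

\subparagraph{Contribution.}
We first show that the MultiQueue has no black-box guarantee.
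For every $c>1$, a simple client makes the average rank error grow linearly with the number of operations.
This refutes the conjecture of Walzer and Williams for adversaries that see the returned elements.
We make no claim about operation sequences that are fixed in advance.

The attack works because deletions leak information about the placement of the elements.
Our main positive result is that the leak can be closed by deleting less greedily.
In its simplest form the new rule reads as follows:
\begin{quote}
Sample $b=\Theta(\log(nT))$ queues, look at a random one of the first $b$ positions in each, and delete the smallest element seen.
\end{quote}
A second rule reads only a constant expected number of queues.
With either rule, the uniformity assumption of~\cite{WS25} and the tail bounds of~\cite{ABKN18} hold for all clients and from the first operation on, up to a polynomially small error.
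We complement this with a lower bound on the cost of closing the leak, and we extend the first rule to adaptive asynchronous schedules.
To our knowledge, these are the first guarantees for a MultiQueue under arbitrary adaptive workloads.

\subparagraph{Origin of the techniques.}
The attack is analyzed by revealing the queue of an element as late as possible, as in~\cite{WW25}.
Making outputs independent of hidden randomness is a familiar defense against adaptivity and is akin to history independence~\cite{NT01}.
Sanders' bulk-parallel queue~\cite{San98} preserves a random placement by deleting exactly the smallest elements, at the price of global synchronization.
Deleting at a random position near the front is the idea behind the SprayList.
Closest in spirit is the work of Bansal and Kuszmaul~\cite{BK22} on balls-into-bins with deletions, where greedy choice fails and a moderated rule succeeds by imitating an ideal process.
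Our second rule uses the known Poisson trick for exponentiating an unknown mean~\cite{BPRF06,DHKN17}.

\section{Formal Model and Results}\label{sec:model}

There are $n\ge2$ queues $Q_1,\dots,Q_n$, initially empty.
Elements are distinct and totally ordered, and equal keys are told apart by their time of insertion.
Throughout, an inserted element is placed in a uniformly random queue and stays there until it is deleted.
Only the deletion rule varies.
A deletion may \emph{fail} and return $\bot$, which counts as larger than every element.
Its rank error is then the number of stored elements, as in~\cite{WS25}.

A \emph{client} issues $T$ operations, each chosen as an arbitrary function of the earlier results.
It does not see the queues.
The \emph{transcript} is the sequence of operations and results.

\subparagraph{The MultiQueue is not robust.}
The rank errors of $T$ operations can never sum to more than $T^2$.
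For fixed $n$, the MultiQueue can be driven to within a constant factor of this.

\begin{theorem}\label{thm:attack}
Fix $c>1$. There is $\gamma=n^{-\Oh(1)}$ such that, for every $T\ge1/\gamma$, some deterministic client makes the rank errors of the $c$-MultiQueue sum to at least $\gamma T^2$ in expectation.
If $n\ge3$ and deletions sample two \emph{distinct} queues, the same holds with $\gamma=e^{-\Oh(n)}$.
\end{theorem}

The convention for failed deletions is not essential here, see \cref{rem:ballast}.

\subparagraph{Veiled deletion rules.}
Let $R$ be a random nonnegative integer.
The \emph{ideal queue with error $R$} draws an independent copy of $R$ for each deletion.
It returns the element that has exactly $R$ smaller elements, or $\bot$ if there is none.

We call a deletion rule \emph{$\delta$-veiled for $R$} if the following holds for every finite set $X$ of elements.
For a placement $q\colon X\to[n]$, let $\Delta(q)$ be the total variation distance between the result of the rule and the result of the ideal queue on $X$.
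Then $\E[\Delta(q)]\le\delta$ for uniformly random $q$.
A \emph{read} asks one queue for the element at a given position, or for the number of its elements below a given one.

\begin{theorem}\label{thm:rules}
Let $b,d\ge1$ be integers and let $\varphi=(1+\sqrt5)/2$.
\begin{enumerate}[(i)]
\item For even $b$, the \emph{probing rule} makes $b$ reads, all within the first $b$ positions of a queue.
It is $(n+1)e^{-b/6}$-veiled for the distribution
\[\Pr[R\ge r]=\big(1-\tfrac r{nb}\big)^b\qquad(0\le r\le nb).\]
\item The \emph{sampling rule} makes $\Oh(d)$ reads in expectation, in every state.
It is $n^2\varphi^{-b}$-veiled for the geometric distribution
\[\Pr[R\ge r]=e^{-dr/(nb)}\qquad(r\ge0).\]
\end{enumerate}
\end{theorem}

The definition concerns one deletion from a fresh placement, but it controls whole executions.

\begin{corollary}\label{cor:main}
For every $a\ge1$ there is $b=\Oh(a\log(nT))$ such that the following holds for both rules and every client.
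The transcript has total variation distance at most $(nT)^{-a}$ from the transcript of the same client with the ideal queue.
In the ideal queue, each rank error and each delay is at least $r$ with probability at most $e^{-r/K}$.
Here $K=n$ for the probing rule and $K=nb/d$ for the sampling rule.
\end{corollary}

In particular, each operation of the real data structure has expected rank error at most $K+1$.
Any other statement about the transcript of an algorithm on the ideal queue transfers in the same way.
Suppose each queue is a heap with a sorted buffer for its $b$ smallest elements.
Then the probing rule takes time $\Oh(b+\log N)$ with $N$ stored elements, and it modifies one queue.
When $nT$ is polynomial in $N$, this is the running time of the MultiQueue up to a constant factor.

\subparagraph{The price of the veil.}
For $\delta\le n^{-2}$, the sampling rule achieves $dK=\Oh(n\log\frac1\delta)$.
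To state a lower bound, consider any rule that accesses queues one after another and sees their entire contents.
It has no other information, and it returns $\bot$ or an element of an accessed queue.

\begin{theorem}\label{thm:lower}
Let $1\le d\le n/9$ and let $K\ge n$ be an integer.
Suppose a rule accesses at most $d$ queues in expectation in every state, and is $\delta$-veiled for some $R$ with $\E[R]\le K$.
Then $\delta\ge\frac1n(11d)^{-18dK/n}$.
\end{theorem}

For $\delta\le n^{-2}$ this gives $dK=\Omega(n\log\frac1\delta/\log(11d))$.
So among veiled rules with $K\ge n$, the sampling rule is optimal up to a constant factor for constant $d$, and up to a factor $\Oh(\log d)$ in general.

\subparagraph{Concurrent executions.}
Now let there be $p\le n$ threads, and add $n$ counters to the shared memory.
A \emph{step} is one atomic access to one queue or one counter.
It reads a position, adds an element, removes a given element if present, or reads or increments a counter.

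An \emph{adversary} decides which thread takes the next step and which operation an idle thread starts.
It starts at most $T$ operations and may suspend threads for any length of time.
It knows all invocations and responses so far, and the line of code at which each thread stands.
It is not told which queue a step accesses or what a read returns.

A \emph{linearization} assigns to each completed operation a point in time within its duration, such that each returned element is inserted before it is returned and is returned only once.
Rank errors and delays refer to the resulting sequential execution, as in~\cite{HKPSS13}.

\begin{theorem}\label{thm:concurrent}
For every $a\ge1$ there is $b=\Oh(a\log(nT))$ such that the probing rule has a lock-free concurrent version with the following property.
Against every adversary, its executions have linearizations for which
\begin{enumerate}[(i)]
\item with probability at least $1-(nT)^{-a}$, all rank errors and all delays are at most $2nb$, and
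\item the expected sum of all rank errors is at most $6nT$.
\end{enumerate}
The expected total number of steps is $\Oh(bT)$.
\end{theorem}

Lock-freedom is meant relative to the atomic accesses.
The algorithm has no central component: each thread reads its own counter, and all other accesses are spread symmetrically over the $n$ queues and counters.

Something must be hidden from the adversary.
A client that learns where each insertion went can use the bisection attack of Ben-Eliezer and Yogev~\cite{BY20} to make all elements of $Q_1$ smaller than all other elements.
Every deletion must then be served by $Q_1$ or suffer a rank error of at least $|Q_1|$.

\section{An Adaptive Attack on the MultiQueue}\label{sec:attack}

A failed deletion tells the client that the sampled queues are empty.
The client will wait until this happens while many elements are stored.
It then protects these elements by placing smaller ones in front of them, and waits again.
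Waiting has a cost, because some deletions get past the new elements and remove protected ones.
The analysis shows that the gain outweighs this cost.

\subparagraph{Parameters.}
Call the set of queues inspected by a deletion its \emph{sample}.
Let $z$ be the smallest possible size of a sample.
Thus $z=1$ for the $c$-MultiQueue and $z=2$ for two distinct queues.
There are $\mu=\binom nz\ge2$ sets of $z$ queues, which we call \emph{$z$-sets}.
Let $\alpha$ be the probability that the sample equals a given $z$-set, and $\beta$ the probability that it equals a given pair of queues.
In both settings $\alpha$ and $\beta$ are at least $n^{-\Oh(1)}$.
Let $W$ be the smallest integer with
\begin{equation}\label{eq:W}
W\ge24\mu\qquad\text{and}\qquad\rho:=\big(1-\tfrac zn\big)^W\le\frac{\alpha\beta^2}{12\mu^2},
\end{equation}
and put $\varepsilon=\alpha\rho$.
For $z=1$ we have $W=\Oh(n\log n)$ and $\varepsilon\ge n^{-\Oh(1)}$.
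For $z=2$ we have $W=\Oh(n^2)$ and $\varepsilon\ge e^{-\Oh(n)}$.

\subparagraph{The client.}
The client plays in \emph{rounds}.
Each round uses new elements $x_1<x_2<\cdots$ that are smaller than all elements of earlier rounds.
It maintains a \emph{frontier} $f$, initially $0$, and repeats the following.
\begin{enumerate}[1.]
\item Insert those of $x_1,\dots,x_{f+W}$ that have not yet been inserted. Then perform a deletion.
\item If some $x_k$ is returned, the deletion is a \emph{hit} with \emph{reach} $k$.
Otherwise it is a \emph{miss} with reach $f+W$.
\item If $\bot$ was returned, end the round.
Otherwise raise $f$ to the reach, if the reach is larger.
\end{enumerate}

The older elements have no influence on which deletions hit or on what they hit.
We may therefore study a \emph{free round}, which starts with empty queues and continues forever, also after $\bot$.
Time counts deletions.
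The \emph{outcome} of a deletion consists of its reach and of whether it hits.
We imagine that the queues of all $x_k$ are drawn in advance, and use two simple facts.
\begin{itemize}
\item Given the earlier outcomes and the sample, the outcome of a deletion is determined by the queues of the elements up to its reach.
\item After a deletion, no sampled queue contains an element with index up to its reach.
\end{itemize}

Let $\cF_s$ consist of the samples and outcomes of the first $s$ deletions, together with the queues of $x_1,\dots,x_f$ for the current $f$.
Call a queue \emph{clear} if it contains none of $x_1,\dots,x_f$.

\begin{observation}\label{obs:hazard}
At all times, at least $z$ queues are clear.
Given $\cF_s$, the next deletion is a miss whose sample is a given $z$-set $Z$ with probability $\varepsilon$ if all queues in $Z$ are clear, and with probability $0$ otherwise.
It is a miss with a sample of more than $z$ queues with probability at most $\rho^2$.
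\end{observation}
\begin{proof}
Initially all queues are clear.
Later, the sample of the last deletion that raised $f$ is clear.
By the first fact above, the queues of $x_{f+1},\dots,x_{f+W}$ are independent and uniform given $\cF_s$.
They avoid $Z$ with probability $\rho$.
Larger samples occur only for $z=1$, and are avoided with probability at most $(1-2/n)^W\le\rho^2$.
\end{proof}

Let $M_Z(s)$ be the number of misses with sample $Z$ among the first $s$ deletions.
By symmetry, its expectation at a fixed time does not depend on the $z$-set $Z$.
We need this to remain almost true at a time that depends on the execution.

\begin{lemma}\label{lem:fair}
Let $\tau$ be a bounded stopping time for the sequence of samples and outcomes.
For all $z$-sets $Z$ and $Z'$,
\[\E[M_{Z'}(\tau)]\le\E[M_Z(\tau)]+\frac{z\varepsilon}{\beta}\sqrt{3\,\E[\tau]}.\]
\end{lemma}
\begin{proof}
At most $z$ exchanges of two queues turn $Z$ into $Z'$.
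It therefore suffices to prove the bound without the factor $z$ when $Z'$ arises from $Z$ by exchanging $i$ and $j$.
We show that $Q_i$ and $Q_j$ frequently become indistinguishable.

Let $g\le f$ be the largest reach so far of a deletion whose sample meets $\{i,j\}$, with $g=0$ if there is none.
Let $\cG_s$ consist of the first $s$ samples and outcomes, the queues of $x_1,\dots,x_g$, and the queues of all further $x_k$ with $i$ and $j$ identified.
Deletions that sample neither $i$ nor $j$ do not depend on the distinction between the two.
So, given $\cG_s$, the elements $x_k$ with $k>g$ that belong to $i$ or $j$ are split between them by independent fair coins.
None of these elements has been deleted.

Let $U_s$ be the number of elements with index at most $g$ that are stored in $Q_i\cup Q_j$ after $s$ deletions.
They all lie in one queue, because the deletion that set $g$ left none in $Q_i$ or none in $Q_j$.
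We claim that
\begin{equation}\label{eq:drift}
\E[U_{s+1}-U_s\mid\cG_s]\le-\beta\ \text{ if }U_s\ge1,\qquad\text{and always}\quad\E[(U_{s+1}-U_s)^2\mid\cG_s]\le3.
\end{equation}

The value $U$ changes only if the next sample $S$ meets $\{i,j\}$, and it drops by at most one.
If $j\in S$, then $g$ cannot advance past the first element of queue $j$ beyond $x_g$.
So $U$ grows by at most the number $Y$ of elements of queue $i$ between $x_g$ and that element.
We have $\Pr[Y\ge k]=2^{-k}$, and hence $\E[Y]=1$ and $\E[Y^2]=3$.
The case $i\in S$ is symmetric, which proves the second claim.

For the first claim, suppose that the $U_s\ge1$ elements lie in $Q_i$.
If $i\in S$, the reach is at most $g$ and $U$ cannot grow.
So $U$ can grow only if $j\in S$, $i\notin S$, and no queue in $S$ holds an element with index at most $g$.
For each such $S$, the expected growth is at most $1$.
The equally likely sample $(S\setminus\{j\})\cup\{i\}$ decreases $U$ by $1$ with certainty, and these contributions cancel.
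The sample $\{i,j\}$ is not used in this pairing and also decreases $U$ with certainty.
This proves \eqref{eq:drift}.

Let $0=s_0<s_1<\cdots$ be the times with $U_s=0$, and let $\tau'$ be the first of them with $\tau'\ge\tau$.
By \eqref{eq:drift}, the process $U_s^2-3s$ is a supermartingale, and the expected time to reach $0$ from a value $U$ is at most $U/\beta$.
Hence $\E[s_{k+1}-s_k]\le1+1/\beta$ and
\[\E[\tau'-\tau]\le\E[U_\tau]/\beta\le\sqrt{3\,\E[\tau]}\big/\beta.\]

At time $s_k$, exchange $i$ and $j$ in all future samples and in the placement of all elements beyond $x_g$.
This preserves the distribution given $\cG_{s_k}$.
As $U_{s_k}=0$, the exchange merely swaps the roles of $Q_i$ and $Q_j$ from then on.
It thus preserves $s_{k+1}$ and negates the increment of $M_{Z'}-M_Z$ between $s_k$ and $s_{k+1}$.
This increment therefore has conditional mean zero.
Summing over the boundedly many $k$ with $s_k<\tau$ gives $\E[M_{Z'}(\tau')]=\E[M_Z(\tau')]$.

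Both $\tau$ and $\tau'$ are also stopping times for $(\cF_s)$, because $g\le f$.
So \cref{obs:hazard} yields
\[\E[M_{Z'}(\tau)]\le\E[M_{Z'}(\tau')]=\E[M_Z(\tau')]\le\E[M_Z(\tau)]+\varepsilon\,\E[\tau'-\tau].\qedhere\]
\end{proof}

It follows that the wait for a prescribed miss involves few other misses.

\begin{lemma}\label{lem:round}
For a $z$-set $Z$, let $\tau_Z$ be the time of the first miss with sample $Z$.
Then $\E[\tau_Z]\le2\mu/\varepsilon$, and the expected number of misses up to time $\tau_Z$ is at most $3\mu$.
\end{lemma}
\begin{proof}
Let $\tau=\min\{\tau_Z,H\}$ for an integer $H$, and let $u=\varepsilon\,\E[\tau]$.
Some $z$-set is always clear, and $M_Z(\tau)\le1$.
So \cref{obs:hazard}, \cref{lem:fair} and \eqref{eq:W} give
\[u\le\sum_{Z'}\E[M_{Z'}(\tau)]\le\mu+\frac{z\mu\sqrt{3\varepsilon}}{\beta}\sqrt u\le\mu+\sqrt u.\]
Since $\mu\ge2$, this forces $u\le2\mu$, and then the sum is at most $2\mu$ as well.
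Misses with larger samples contribute at most $\rho^2\,\E[\tau]\le2\mu\rho/\alpha\le\mu$.
Now let $H\to\infty$.
\end{proof}

\begin{proof}[Proof of \cref{thm:attack}]
At the start of every round, some $z$-set $Z$ of queues is empty.
This is clear for the first round, and afterwards it is certified by the deletion that returned $\bot$.
A miss with sample $Z$ returns $\bot$, so the round ends by time $\tau_Z$.
Each deletion is preceded by at most $W$ insertions.
By \cref{lem:round}, given the past, a round has in expectation at most $\Lambda:=2\mu(W+1)/\varepsilon$ operations and at most $3\mu\le W/8$ misses.

When the round ends, the $W$ elements beyond the frontier are still stored.
Only misses can remove older elements.
So the round increases the number of stored elements by at least $W$ minus its number of misses.

Let $T\ge8\Lambda$ and $k=\lfloor T/(8\Lambda)\rfloor\ge T/(16\Lambda)$.
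The client plays $k$ rounds and then only deletes, stopping after $T$ operations in total.
Apply Markov's inequality twice.
With probability at least $1/2$, the rounds take at most $T/2$ operations and contain at most $Wk/2$ misses.
In this case at least $Wk/2\ge2k$ elements are stored after the last round, and $z$ queues are empty.
Each of the next $k$ deletions samples exactly these queues with probability $\alpha$, and then has rank error at least $k$.
The expected sum of the rank errors is therefore at least $\alpha k^2/2\ge\gamma T^2$ for $\gamma=\alpha/(512\Lambda^2)$.
\end{proof}

\begin{remark}\label{rem:ballast}
The client can begin by inserting $2nT$ elements that are larger than all others, and treat them like $\bot$ when they are returned.
Except with probability $ne^{-T/4}$, each queue receives at least $T$ of them, and then no deletion fails.
The other elements behave exactly as before and no rank error decreases.
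The execution becomes longer by a factor of $2n+1$.
\end{remark}

\section{Veiled Deletion Rules}\label{sec:veiled}

We begin with the reason why it suffices to analyze one deletion.

\begin{lemma}\label{lem:veil}
If a rule is $\delta$-veiled for $R$, then for every client the real and the ideal transcript have total variation distance at most $\delta T$.
\end{lemma}
\begin{proof}
Let the ideal queue also assign a uniformly random queue to each inserted element, and ignore this assignment.
We run both systems with the same client and the same assignments.
While the transcripts agree, we couple the results of each deletion so that they differ with probability $\Delta(q)$, where $q$ is the current placement.

The probability of reaching a given transcript and assignment without a disagreement is at most the probability of reaching them in the ideal system.
Hence the first disagreement occurs at operation $s$ with probability at most the expectation of $\Delta(q)$ at operation $s$ \emph{in the ideal system}.
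There, the transcript is independent of the assignments.
So $q$ is uniform given the stored set, and the expectation is at most $\delta$.
\end{proof}

\subsection{Warm-Up: The Probing Rule}

A \emph{probe} picks $(i,k)\in[n]\times[b]$ uniformly at random and returns the $k$th smallest element of $Q_i$, or $\bot$ if $|Q_i|<k$.
The \emph{probing rule} performs $b$ independent probes and deletes the smallest result.
If all results are $\bot$, it fails.

An \emph{ideal probe} of a set $X$ picks $k\in[nb]$ uniformly at random and returns the $k$th smallest element of $X$, or $\bot$ if $|X|<k$.
The minimum of $b$ ideal probes is the result of the ideal queue in \cref{thm:rules}(i).

\begin{observation}\label{obs:probe}
Let $X'$ be an initial segment of $X$ with $|X'|\le nb/2$.
Except with probability $ne^{-b/6}$ over a uniform placement, no queue holds more than $b$ elements of $X'$.
In that case a probe and an ideal probe can be coupled so that they agree whenever one of them lies in $X'$.
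\end{observation}
\begin{proof}
The number $B$ of elements of $X'$ in a given queue satisfies $\E[2^B]\le e^{b/2}$.
So $\Pr[B>b]\le e^{b/2}2^{-b}\le e^{-b/6}$.
If no queue holds more than $b$ elements of $X'$, both kinds of probe return each element of $X'$ with probability exactly $1/(nb)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:rules}(i)]
Let $X'$ consist of the $\min\{|X|,nb/2\}$ smallest elements, and couple the probes as in \cref{obs:probe}.
If $X'=X$, all probes agree.
Otherwise the two minima agree as soon as one probe lies in $X'$, which fails with probability $2^{-b}\le e^{-b/6}$.
\end{proof}

\subsection{A Constant Number of Reads}

We want to return an element with probability proportional to $e^{-r/(nb)}$, where $r$ is the number of smaller elements in all queues together.
A few reads cannot determine $r$.
They can, however, produce a coin whose bias is exactly what rejection sampling needs.

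To avoid special cases, we add \emph{virtual} elements $\infty_1<\infty_2<\cdots$.
They are larger than all real elements and are dealt to the queues in round-robin order.
They are never removed, and selecting one means returning $\bot$.
For a real or virtual element $x$, let $L_j(x)$ be the number of real or virtual elements of $Q_j$ that are smaller than $x$.
A \emph{trial} proceeds as follows.
\begin{enumerate}[1.]
\item Pick $i\in[n]$ uniformly, and pick $k\ge0$ with probability $(1-e^{-1/(2b)})\,e^{-k/(2b)}$.
Let $x$ be the element of $Q_i$ with $L_i(x)=k$.
\item Let $w=\frac32(k+b)$, and draw $J$ from the Poisson distribution with mean $w/b$.
\item Perform $J$ independent tests.
A test picks $j\in[n]$ uniformly and rejects with probability $\big(L_j(x)-\frac{k-b}2\big)/w$, truncated to $[0,1]$.
\item If no test rejects, the trial yields $x$.
\end{enumerate}
The \emph{sampling rule} runs independent trials until $d$ of them have yielded an element.
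It then deletes the smallest of these elements.

\begin{proof}[Proof of \cref{thm:rules}(ii)]
We have $\E[k]\le2b$ and hence $\E[J]\le\frac92$.
So a trial makes at most $\frac{11}2$ reads in expectation.
In every state, it yields an element with probability at least $\Pr[J=0]=\E[e^{-w/b}]\ge e^{-9/2}$.
By Wald's identity, the rule makes $\Oh(d)$ reads in expectation.

Call a placement \emph{balanced} if $L_j(x)\le2L_i(x)+b$ for all $i$, $j$ and $x$.
Fix $i\ne j$ and reveal the queues of the real elements in increasing order.
The difference $L_j-2L_i$ then takes steps $+1$ and $-2$ with equal probability, and otherwise stays put.
Since $\varphi+\varphi^{-2}=2$, the quantity $\varphi^{L_j-2L_i}$ is a nonnegative martingale that starts at $1$.
By the maximal inequality, the difference ever reaches $b$ with probability at most $\varphi^{-b}$.
The virtual elements add at most $1$ to the difference.
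So a uniform placement is balanced except with probability $n^2\varphi^{-b}$.

It remains to show that $\Delta(q)=0$ for balanced $q$.
Let $x\in Q_i$, let $k=L_i(x)$, and let $r=\sum_jL_j(x)$.
Balance gives $\frac{k-b}2\le L_j(x)\le2k+b$ for all $j$, so no truncation occurs.
A test thus rejects with probability $(\frac rn-\frac{k-b}2)/w$.
The number of rejecting tests is Poisson distributed with mean $\frac r{nb}-\frac k{2b}+\frac12$.
Hence a trial yields $x$ with probability
\[\frac1n\big(1-e^{-1/(2b)}\big)e^{-k/(2b)}\cdot\exp\Big(-\frac r{nb}+\frac k{2b}-\frac12\Big)=\frac{1-e^{-1/(2b)}}{n\sqrt e}\cdot e^{-r/(nb)}.\]
The position $k$ has canceled.
Each $r\ge0$ belongs to exactly one real or virtual element.
So an element yielded by a trial has at least $r$ smaller elements with probability $e^{-r/(nb)}$.
For the minimum of $d$ such elements, this probability is $e^{-dr/(nb)}$.
\end{proof}

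\begin{proof}[Proof of \cref{cor:main}]
The bound on the distance follows from \cref{thm:rules} and \cref{lem:veil}.
Both distributions satisfy $\Pr[R>r\mid R\ge r]\le e^{-1/K}$ whenever $\Pr[R\ge r]>0$.
For the probing rule, this is because $(1-\frac1{nb-r})^b\le e^{-1/n}$.
The tail bound for rank errors follows.

Now consider a stored element that currently has $r$ smaller elements.
A deletion removes it if $R=r$ and delays it if $R>r$.
Given the past and given that one of the two happens, it is delayed with probability at most $e^{-1/K}$.
This proves the tail bound for delays.
\end{proof}

\subsection{The Lower Bound}

We hide an unusually large number of elements in one queue.
A veiled rule has to return one of them fairly often, but it rarely looks at that queue.

\begin{proof}[Proof of \cref{thm:lower}]
Let $X$ have $m=2K$ elements, and let $L=\lceil8dm/n\rceil$.
Then $L\le9dm/n\le m$.
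Choose a queue $i$ and a set $A\subseteq X$ of size $L$ independently and uniformly at random.
Put all of $A$ into $Q_i$, and place the other elements uniformly.
Call the resulting placement $q$.
Let $\mathcal E$ be the event $|Q_i|\le L+2m/n$.
It is independent of $A$, and it has probability at least $1/2$ by Markov's inequality.

Until the rule first accesses $Q_i$, it behaves as it would if $A$ were absent.
The state without $A$ is independent of $i$.
So the rule accesses $Q_i$ with probability at most $d/n$, and this bounds the probability that it returns an element of $A$.

The result $y$ of the ideal queue is independent of $(i,A,q)$.
By Markov's inequality, $y\ne\bot$ with probability at least $1/2$.
Hence $\Pr[y\in A\text{ and }\mathcal E]\ge L/(4m)\ge2d/n$.
Comparing the two bounds gives $\E[\Delta(q)\mathbf 1_{\mathcal E}]\ge d/n\ge1/n$.

Given $i$, the density of $q$ with respect to the uniform placement is
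\[n^L\binom{|Q_i|}L\Big/\binom mL\le\Big(\frac{n|Q_i|}m\Big)^L.\]
On $\mathcal E$ this is at most $(11d)^L$.
Therefore $1/n\le(11d)^L\delta$, and $L\le18dK/n$ completes the proof.
\end{proof}

\section{Concurrent Executions}\label{sec:concurrent}

In a concurrent execution, the probes of one deletion see different states.
This is harmless if few updates happen in between.
A suspended thread, however, may find that all of its probes landed in regions where the placement matters.
Threads must therefore notice when they have been slow.
They must also do so without consulting the queues, since that would leak the placement.
We use counters with their own randomness for this purpose, in the manner of an approximate distributed clock~\cite{ABKLN18}.

\subparagraph{The algorithm.}
Let $b$ be a multiple of $64$.
Every operation begins with a \emph{tick}, which increments a uniformly random one of the $n$ counters.
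An insertion then adds its element to a uniformly random queue.
A deletion by thread $v\in[p]$ repeats the following \emph{attempt}.
\begin{enumerate}[1.]
\item Read counter $v$.
\item Perform $b$ probes. The smallest result is the \emph{candidate}.
\item Read counter $v$ again. If it has grown by at least $b/32$, the attempt \emph{times out}.
\item Otherwise \emph{commit}.
If the candidate is $\bot$, return $\bot$.
If the candidate is still in its queue, remove and return it.
If it is gone, the commit is \emph{unsuccessful}.
\end{enumerate}
An \emph{update} is a step that adds or removes an element.
Each operation makes at most one update, and returns in that step.
The \emph{window} of an attempt is the time between its two counter reads.

An attempt can time out or commit unsuccessfully only if another operation ticks or removes an element during the attempt.
So the algorithm is lock-free.
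It also follows that there are at most $(p+1)T\le2nT$ commits and at most $4nT$ attempts.

We linearize an insertion at its update, and a completed deletion at the end of the window of its last attempt.
This is a valid linearization, because a returned element was seen by a probe in that window and is removed only once.
At all times, the elements present in the linearized execution form a subset of those stored in the queues.

\begin{lemma}\label{lem:clock}
Except with probability $2nTe^{-b/192}$, the targets of the ticks are such that the following holds for every schedule.
The window of each attempt that does not time out contains at most $nb/8$ updates, and at most $T$ attempts time out.
\end{lemma}
\begin{proof}
Draw an infinite sequence of targets in advance.
Consider blocks of consecutive ticks that start among the first $T$.
By Chernoff bounds, a block of $nb/16$ ticks hits a given counter fewer than $b/32$ times with probability at most $e^{-b/128}$.
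A block of $nb/64$ ticks hits it at least $b/32$ times with probability at most $e^{-b/192}$.
Assume that neither happens for any block and counter.

A window without a time-out then contains fewer than $nb/16$ ticks.
Each update in the window belongs to an operation that ticked in the window or was pending at its start.
So there are at most $nb/16+p\le nb/8$ updates.
A window with a time-out contains more than $nb/64$ ticks.
The windows of one thread are disjoint, so there are at most $p\cdot64T/(nb)\le T$ time-outs.
\end{proof}

From now on we fix tick targets as in \cref{lem:clock} and reveal them to the adversary.
We also reveal the candidate of each commit when that commit happens.
The adversary's view then determines the stored set at all times, and with it the rank errors and delays.

The random choices of the probes have no effect on this view, or on the shared memory, before the commit.
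We may therefore draw them at the commit.
They are then applied to the sets $X_1,\dots,X_b$ that were stored when the $b$ probe steps took place.
In the \emph{ideal execution}, the candidate is instead the minimum of independent ideal probes of $X_1,\dots,X_b$.
Everything else is unchanged.

\begin{lemma}\label{lem:async}
The views in the real and the ideal execution have total variation distance at most $4n^2bTe^{-b/8}$.
In the ideal execution, all rank errors are at most $nb/2$, except with probability $2nTe^{-b/8}$.
\end{lemma}
\begin{proof}
Consider a commit, and let $X_0$ be the stored set at the start of its window.
If $|X_0|\ge nb/4$, call an element \emph{small} if it is at most the $(nb/4)$th smallest element of $X_0$.
Otherwise call every element small.
By \cref{lem:clock}, at most $nb/2$ small elements are stored at any time in the window.
In the first case, at least $nb/8$ are stored at any such time.

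In the ideal execution, the placement is uniform given the view.
Apply \cref{obs:probe} to the small elements of each $X_\ell$.
Except with probability $bne^{-b/6}$ over the placement, real and ideal probes can be coupled to agree on small results.
If every element is small, the candidates then agree.
Otherwise they agree unless no probe is small, which has probability at most $(7/8)^b\le e^{-b/8}$.
The expected distance between the two candidates is thus at most $2nbe^{-b/8}$.
The argument of \cref{lem:veil}, applied to the at most $2nT$ commits, gives the first claim.

The rank error is at most $nb/2$ if the candidate is small or if every element is small.
A union bound over the commits gives the second claim.
\end{proof}

It remains to analyze the ideal execution, in which the placement plays no role.

\begin{lemma}\label{lem:ideal}
In the ideal execution, all delays are at most $2nb$, except with probability $Te^{-b}$.
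The expected number of attempts is at most $4T$, and the expected sum of the rank errors is at most $5nT$.
\end{lemma}
\begin{proof}
\emph{Delays.}
Fix an insertion and let $y$ be its element.
Consider an attempt that starts after $y$ is added and commits while $y$ is still stored.
Then $y$ belongs to each $X_\ell$.
If $y$ is not among the $nb$ smallest elements of some $X_\ell$, the candidate is smaller than $y$.
Otherwise, condition on all probes being at least $y$.
Each of them then equals $y$ independently with probability at least $1/(nb)$.
So the commit removes $y$ with conditional probability at least $1-e^{-1/n}$.

It follows that $nb$ or more of these attempts have a candidate larger than $y$ with probability at most $e^{-b}$.
Any other deletion that delays $y$ is in progress when $y$ is added or when $y$ is removed.
There are at most $2p\le nb$ of those.

\emph{Attempts.}
At a commit, each given element is the candidate with probability at most $b/(nb)=1/n$.
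So the commit is unsuccessful with probability at most $1/n$ times the number of removals during its attempt.
Each removal falls into at most $p$ attempts.
The expected number of unsuccessful commits is therefore at most $pT/n\le T$, and the expected number of commits is at most $2T$.
In addition, at most $T$ attempts time out and at most $T$ remain unfinished.

\emph{Rank errors.}
Consider a commit, and let $Y$ be the set of elements stored throughout its window.
By \cref{lem:clock}, $|X_\ell\setminus Y|\le nb/8$ for each $\ell$.
Let $r\le\min\{|Y|,\frac78nb\}$.
The $r$ smallest elements of $Y$ are among the $nb$ smallest of each $X_\ell$.
So the candidate exceeds all of them with probability at most $(1-\frac r{nb})^b\le e^{-r/n}$.
In particular, it exceeds more than $\frac78nb$ elements of $Y$ with probability at most $8^{-b}$.
It never exceeds more than $nb$ of them.

Given the past, the candidate thus exceeds at most $n+nb\,8^{-b}\le2n$ elements of $Y$ in expectation.
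Summed over all commits, this contributes at most $4nT$.
Any other element that counts toward the rank error was added during the window.
Each addition falls into at most $p$ windows, so these elements contribute at most $pT\le nT$.
\end{proof}

\begin{proof}[Proof of \cref{thm:concurrent}]
Choose $b=\Oh(a\log(nT))$ so that the four error terms in \cref{lem:clock,lem:async,lem:ideal} sum to at most $(nT)^{-a}$.
This proves (i).
The real execution can be coupled to agree with the ideal one except with probability $1/(nT)$.
On the exceptional event, the rank errors sum to at most $T^2$ and there are at most $4nT$ attempts.
So \cref{lem:ideal} gives (ii) and bounds the expected number of attempts by $\Oh(T)$.
Each attempt takes at most $b+3$ steps.
\end{proof}

\section{Future Work}\label{sec:future}

\Cref{thm:lower} applies to veiled rules only.
A rule might leak information and still keep the rank error small.
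We do not know whether constantly many reads can give rank error $\Oh(n)$ against adaptive clients if elements are never moved.

For two distinct samples, our attack needs time exponential in $n$ before it takes effect.
It would be interesting to know whether polynomial time suffices there too.
The attack also makes essential use of inserting elements below those already deleted.
It therefore leaves open how the original MultiQueue behaves under Dijkstra's algorithm and similar clients.

Our concurrent model treats an access to one queue as atomic.
If the queues are protected by locks, the waiting times reveal which accesses collide, and our proof does not cover this side channel.
Finally, we have neither optimized the constants nor implemented the rules.
Practical MultiQueues already attach buffers to their queues~\cite{WS25}, so the probing rule with a small $b$ is a natural first experiment.

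\end{document}
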